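\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\pd}{\partial}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}

\begin{document}

\title{Finite heat kernel expansions and the Riccati equation}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A theorem of Iliev says that the $n$th Hadamard coefficient of
$\cL=d^2/dx^2+u(x)$ vanishes exactly when $\cL^{2n-1}$ is the square of a
differential operator. We give a short, self-contained proof from the
transport equations. Both conditions are shown to be equivalent to the
vanishing of Cauchy data on the diagonal. The argument needs no
Grassmannian, spectral curve, KdV flow or pseudo-differential operator.
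\end{abstract}

\maketitle

\section{Introduction and statement of the theorem}

Fix a smooth complex-valued function $u$ on an open interval
$I\subseteq\mathbb{R}$ and put
\begin{equation*}
\cL=\pd^2+u(x),\qquad \pd=\frac{d}{dx}.
\end{equation*}
The Hadamard coefficients \cite{Had} of $\cL$ are the functions $H_k$ in
the small-time expansion of its heat kernel,
\begin{equation*}
H(x,y,t)\sim\frac{e^{-(x-y)^2/4t}}{\sqrt{4\pi t}}
\sum_{k=0}^{\infty}H_k(x,y)t^k .
\end{equation*}
They are defined by $H_0=1$ and the transport equations
\begin{equation}\label{transport}
(x-y)H_k'+kH_k=\cL H_{k-1},\qquad k\geq1,
\end{equation}
where, as everywhere below, primes and differential operators refer to the
variable $x$. The unique smooth solution of \eqref{transport} on
$I\times I$ is
\begin{equation}\label{integral}
H_k(x,y)=\int_0^1s^{k-1}(\cL H_{k-1})\bigl(y+s(x-y),y\bigr)\,ds .
\end{equation}

Potentials with only finitely many nonzero $H_k$ arose in the work of
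Lagnese and Stellmacher \cite{LS,La} on Huygens' principle, where they were
described by means of Darboux transformations. They are the rational
solutions of the Korteweg--de Vries (KdV) hierarchy vanishing at infinity
\cite{AM,AMM}, which also form the rank one bispectral family of \cite{DG}.
Following examples of Gr\"unbaum, Iliev \cite{I2} gave an algebraic
criterion for the vanishing of a prescribed coefficient. His theorem is the
equivalence of (i) and (ii) below. Our purpose is to give an elementary
proof of it, which passes through a third condition. Write
\begin{equation*}
h_{k,j}(y)=\pd^jH_k(x,y)\big|_{x=y}.
\end{equation*}

\begin{Theorem}\label{main}
For each $n\geq1$, any one of these statements implies the other two:
\begin{itemize}
\item[(i)] $H_n$ vanishes identically on $I\times I$;
\item[(ii)] $\cL^{2n-1}=\cM^2$ for some differential operator $\cM$ of
order $2n-1$ with smooth coefficients on $I$;
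\item[(iii)] $h_{k,0}=h_{k,1}=0$ on $I$ for all $k\geq n$.
\end{itemize}
\end{Theorem}

In \cite{I2} the implication (i)$\Rightarrow$(ii) is obtained, by an
argument credited there to Wilson, from the fact that the functions
$H_k(x,x)$ generate the KdV flows \cite{McKvM,Sch}. The converse uses the
parametrization of rank one commutative rings by the Segal--Wilson
Grassmannian, the bilinear identity, a property of Laguerre polynomials,
and a closed formula for $H_n(x,y)$, proved in \cite{I1} with Sato theory
and Gegenbauer polynomials. Later Iliev \cite{I3} rederived that formula
with pseudo-differential operators, and characterized finite expansions for
operators of any order through the Burchnall--Chaundy--Krichever
correspondence.

The present proof uses none of these results. As in Wilson's argument, we
look at all $k\geq n$ at once on the diagonal, but we do so for both
implications, and therefore never have to compute $H_n(x,y)$. The
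equivalence of (i) and (iii) is read off from \eqref{transport}. The
equivalence of (ii) and (iii) comes from a single linear equation, which
determines the generating series of $h_{k,0}$ and $h_{k,1}$ by parity.
Beyond calculus, we need only Cauchy's theorem that solutions of an
analytic ordinary differential equation are analytic.

The formal objects involved are known. The series \eqref{Psi} is Hadamard's
parametrix for the resolvent. In operator notation it appears in
\cite[Theorem~4.2]{I3}, the earlier result closest to our
Lemma~\ref{eigen}, where it is identified with the product of the wave
function and its adjoint. The use of the Riccati equation to study the
diagonal of the resolvent is classical, see \cite{GD,GH}, and the Taylor
coefficients $h_{k,j}$ were computed recursively in \cite{Sch,ASch}. The
few facts we need about these objects are proved below.

For finite expansions in two dimensions see \cite{BCE}, and for a discrete
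analogue see \cite{GI}.

\section{Formal eigenfunctions and the Riccati equation}

Here we assemble the Hadamard coefficients into a formal eigenfunction of
$\cL$, and then evaluate its logarithmic derivative on the diagonal.

By a \emph{series} we mean a formal sum $\sum_{j\leq N}f_j(x)z^j$ with
$f_j\in C^\infty(I)$. A series with leading coefficient $1$ is invertible.
For fixed $y\in I$, differential operators act termwise on series
multiplied by $e^{(x-y)z}$, and
\begin{equation}\label{leading}
(p\,\pd^d+\cdots)\bigl[(fz^j+\cdots)e^{(x-y)z}\bigr]
=(pfz^{j+d}+\cdots)e^{(x-y)z},
\end{equation}
where dots stand for terms of lower order in $\pd$ or in $z$.

Let $D=-\frac1{2z}\frac{\pd}{\pd z}$ and define
\begin{equation}\label{Psi}
\Psi_y=\sum_{k=0}^\infty H_k(x,y)\phi_k,\qquad
\phi_k=D^k\bigl(z^{-1}e^{(x-y)z}\bigr).
\end{equation}
The function $\phi_ke^{-(x-y)z}$ is a polynomial in $x-y$ and $z^{-1}$
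divisible by $z^{-k-1}$. Hence each power of $z$ receives finitely many
contributions, and $\Psi_y=(z^{-1}+\cdots)e^{(x-y)z}$.

\begin{Lemma}\label{eigen}
For every $y\in I$ we have $\cL\Psi_y=z^2\Psi_y$.
\end{Lemma}

\begin{proof}
The derivation $D$ commutes with $\pd$, and $Dz^2=-1$. Applying $D^{k-1}$
to $2D\phi_0'=-(x-y)\phi_0$ and $D^k$ to $\phi_0''=z^2\phi_0$, we get
\begin{equation}\label{phi}
2\phi_k'=-(x-y)\phi_{k-1},\qquad
\phi_k''=z^2\phi_k-k\phi_{k-1},\qquad k\geq1 .
\end{equation}
Together with \eqref{transport}, this gives for $k\geq1$
\begin{align*}
(\cL-z^2)(H_k\phi_k)
&=(\cL H_k)\phi_k-\bigl((x-y)H_k'+kH_k\bigr)\phi_{k-1}\\
&=(\cL H_k)\phi_k-(\cL H_{k-1})\phi_{k-1}.
\end{align*}
Since $(\cL-z^2)(H_0\phi_0)=(\cL H_0)\phi_0$, the sum over $k$ telescopes
to zero.
\end{proof}

It follows that the series $w=\Psi_y'/\Psi_y=z+\cdots$ solves the Riccati
equation
\begin{equation}\label{riccati}
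w'+w^2+u=z^2 .
\end{equation}
\emph{This series does not depend on $y$.} Indeed, if $\tilde w=z+\cdots$
is another solution, then $v=w-\tilde w$ satisfies $v'+(w+\tilde w)v=0$. A
nonzero leading term $v_jz^j$ of $v$ would produce the leading term
$2v_jz^{j+1}$ on the left, so $v=0$.

Now put $c_k=\frac12\cdot\frac32\cdots\frac{2k-1}2$, with $c_0=1$, and
collect the data in (iii) into the two series
\begin{equation*}
a=\sum_{k=0}^\infty c_kh_{k,0}(x)z^{-2k-1},\qquad
b=\sum_{k=0}^\infty c_kh_{k,1}(x)z^{-2k-1}.
\end{equation*}

\begin{Lemma}\label{key}
The pair $(a,b)$ is the unique pair of series, both odd in $z$, such that
\begin{equation}\label{ab}
aw-b=1 .
\end{equation}
\end{Lemma}

\begin{proof}
At $x=y$ we have $\phi_k=D^kz^{-1}=c_kz^{-2k-1}$ and $\phi_0'=1$, while
$\phi_k'=0$ for $k\geq1$ by \eqref{phi}. So $\Psi_y=a$ and $\Psi_y'=1+b$ at
$x=y$, and the equation $\Psi_y'=w\Psi_y$ gives \eqref{ab} at the arbitrary
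point $y$.

For uniqueness, let $w_{\mathrm{odd}}=z+\cdots$ be the odd part of $w$. For
any pair of odd series, the even part of \eqref{ab} reads
$aw_{\mathrm{odd}}=1$. This determines $a$, and then $b=aw-1$.
\end{proof}

\section{Proof of the equivalences}

Set $m=2n-1$, and let $\Psi=\Psi_y$ for one fixed $y\in I$. The operators
$\cL^j$ and $\pd\cL^j$ are monic of orders $2j$ and $2j+1$, so every
differential operator of order $m$ can be written as
\begin{equation}\label{M}
\cM=\sum_{k=0}^{n-1}\bigl(p_k(x)\pd-q_k(x)\bigr)\cL^{n-1-k}.
\end{equation}
Since $\cL\Psi=z^2\Psi$ and $\Psi'=w\Psi$, we then have
\begin{equation}\label{MPsi}
\cM\Psi=z^m(pw-q)\Psi,\qquad
p=\sum_{k=0}^{n-1}p_kz^{-2k-1},\quad q=\sum_{k=0}^{n-1}q_kz^{-2k-1}.
\end{equation}

\medskip\noindent
(iii)$\Rightarrow$(ii). Define $\cM$ by \eqref{M} with $p_k=c_kh_{k,0}$ and
$q_k=c_kh_{k,1}$. It has order $m$, because $p_0=1$. By (iii), $p=a$ and
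$q=b$, so \eqref{ab} and \eqref{MPsi} give $\cM\Psi=z^m\Psi$. Thus the
differential operator $\cM^2-\cL^m$ annihilates $\Psi$, and by
\eqref{leading} it must be zero.

\medskip\noindent
(ii)$\Rightarrow$(iii). The leading coefficient of $\cM$ has square $1$.
After a change of sign we may assume that it equals $1$. We have
\begin{equation*}
(\cM+z^m)(\cM-z^m)\Psi=(\cL^m-z^{2m})\Psi=0 .
\end{equation*}
By \eqref{leading}, the operator $\cM+z^m$ multiplies leading terms by
$2z^m$, so it is injective. Hence $\cM\Psi=z^m\Psi$, which by \eqref{MPsi}
means that $pw-q=1$. Lemma~\ref{key} now gives $a=p$ and $b=q$. Therefore
$a$ and $b$ have no terms with $k\geq n$, and this is (iii).

\medskip\noindent
(i)$\Rightarrow$(iii). By \eqref{integral}, $H_n=0$ forces $H_k=0$ for
every $k\geq n$.

\medskip\noindent
(iii)$\Rightarrow$(i). Differentiate the transport equation for $H_{k+1}$ a
total of $j$ times and set $x=y$. The result is
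\begin{equation}\label{jets}
(k+1+j)h_{k+1,j}=h_{k,j+2}+\sum_{i=0}^j\binom ji u^{(j-i)}h_{k,i},
\qquad k,j\geq0 .
\end{equation}
Solved for $h_{k,j+2}$, this shows by induction on $j$ that $h_{k,j}=0$ for
all $k\geq n$, the cases $j=0,1$ being (iii). In particular, the Taylor
series of $H_n(\cdot,y)$ at $y$ is zero. It remains to see that
$H_n(\cdot,y)$ is real-analytic on $I$.

For this we read \eqref{jets} as a recursion in $k$. It gives
$h_{1,j}=u^{(j)}/(j+1)$ and, inductively, for all $k\geq1$,
\begin{equation*}
h_{k,j}=\gamma_{k,j}u^{(2k+j-2)}
+\bigl(\text{a polynomial in the $u^{(i)}$ with $i<2k+j-2$}\bigr)
\end{equation*}
with constants $\gamma_{k,j}>0$. Indeed, on the right of \eqref{jets} the
term $h_{k,j+2}$ contributes $\gamma_{k,j+2}u^{(2k+j)}$, while the sum
involves derivatives of order at most $2k+j-2$. So the equation $h_{n,0}=0$
says that $u=0$ if $n=1$, and otherwise has the form
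\begin{equation*}
u^{(2n-2)}=P\bigl(u,u',\dots,u^{(2n-3)}\bigr)
\end{equation*}
with $P$ a polynomial. By Cauchy's theorem, $u$ is real-analytic. It
therefore extends holomorphically to a thin rectangle around any compact
subinterval of $I$ containing $y$, and by \eqref{integral} so does every
$H_k(\cdot,y)$. Hence $H_n(\cdot,y)=0$ for each $y$, and
Theorem~\ref{main} is proved.\qed

\begin{Remark}
Lemma~\ref{key} gives $a=1/w_{\mathrm{odd}}$ and
$b=w_{\mathrm{even}}/w_{\mathrm{odd}}$, and the odd part of \eqref{riccati}
is $w_{\mathrm{odd}}'+2w_{\mathrm{odd}}w_{\mathrm{even}}=0$. Thus $b=a'/2$,
and (iii) can be shortened to the condition that $H_k(x,x)=0$ for all
$k\geq n$. The proof also shows that the operator in (ii) is unique up to
sign:
\begin{equation*}
\pm\cM=\sum_{k=0}^{n-1}c_k
\Bigl(h_{k,0}\,\pd-\tfrac12h_{k,0}'\Bigr)\cL^{n-1-k}.
\end{equation*}
One recognizes the standard expression for the Lax operators of the KdV
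hierarchy, cf.\ \cite[Chapter~1]{GH}. For instance, if $u=-2/x^2$ on
$I=(0,\infty)$, then $H_1=-2/(xy)$ and $H_2=0$, and the formula gives
$\cL^3=(\pd^3-3x^{-2}\pd+3x^{-3})^2$.
\end{Remark}

\begin{thebibliography}{99}

\bibitem{AM} M.~Adler and J.~Moser,
\emph{On a class of polynomials connected with the Korteweg--de Vries
equation}, Comm. Math. Phys. \textbf{61} (1978), 1--30.

\bibitem{AMM} H.~Airault, H.~P.~McKean and J.~Moser,
\emph{Rational and elliptic solutions of the Korteweg--de Vries equation
and a related many-body problem}, Comm. Pure Appl. Math. \textbf{30}
(1977), 95--148.

\bibitem{ASch} I.~G.~Avramidi and R.~Schimming,
\emph{Heat kernel coefficients for the matrix Schr\"odinger operator},
J. Math. Phys. \textbf{36} (1995), 5042--5054.

\bibitem{BCE} Yu.~Berest, T.~Cramer and F.~Eshmatov,
\emph{Heat kernel coefficients for two-dimensional Schr\"odinger
operators}, arXiv:0710.5184.

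\bibitem{DG} J.~J.~Duistermaat and F.~A.~Gr\"unbaum,
\emph{Differential equations in the spectral parameter},
Comm. Math. Phys. \textbf{103} (1986), 177--240.

\bibitem{GD} I.~M.~Gelfand and L.~A.~Dickey,
\emph{Asymptotic behaviour of the resolvent of Sturm--Liouville equations
and the algebra of the Korteweg--de Vries equations},
Russian Math. Surveys \textbf{30} (1975), no.~5, 77--113.

\bibitem{GH} F.~Gesztesy and H.~Holden,
\emph{Soliton Equations and Their Algebro-Geometric Solutions}, Vol.~I,
Cambridge University Press, 2003.

\bibitem{GI} F.~A.~Gr\"unbaum and P.~Iliev,
\emph{Heat kernel expansions on the integers},
Math. Phys. Anal. Geom. \textbf{5} (2002), 183--200.

\bibitem{Had} J.~Hadamard,
\emph{Lectures on Cauchy's Problem in Linear Partial Differential
Equations}, Yale University Press, New Haven, 1923.

\bibitem{I1} P.~Iliev,
\emph{On the heat kernel and the Korteweg--de Vries hierarchy},
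Ann. Inst. Fourier \textbf{55} (2005), 2117--2127.

\bibitem{I2} P.~Iliev,
\emph{Finite heat kernel expansions on the real line},
arXiv:math-ph/0504046.

\bibitem{I3} P.~Iliev,
\emph{Higher-order heat equation and the Gelfand--Dickey hierarchy},
arXiv:2108.10857.

\bibitem{La} J.~E.~Lagnese,
\emph{A solution of Hadamard's problem for a restricted class of
operators}, Proc. Amer. Math. Soc. \textbf{19} (1968), 981--988.

\bibitem{LS} J.~E.~Lagnese and K.~L.~Stellmacher,
\emph{A method of generating classes of Huygens' operators},
J. Math. Mech. \textbf{17} (1967), 461--472.

\bibitem{McKvM} H.~P.~McKean and P.~van Moerbeke,
\emph{The spectrum of Hill's equation},
Invent. Math. \textbf{30} (1975), 217--274.

\bibitem{Sch} R.~Schimming,
\emph{An explicit expression for the Korteweg--de Vries hierarchy},
Z. Anal. Anwendungen \textbf{7} (1988), 203--214.

\end{thebibliography}

\end{document}
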